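\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Per}{\operatorname{Per}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Minimality in class $C^1$]{On the minimality of strong unstable foliations in class $C^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every automorphism of the 3-torus with eigenvalues $|\lambda_1|<1<|\lambda_2|<|\lambda_3|$ is a $C^1$ limit of partially hyperbolic Anosov diffeomorphisms whose strong unstable foliation is not minimal. Thus the transitivity theorem of Rodriguez Hertz and Ures cannot be improved to minimality, and the minimality theorem announced by Avila, Crovisier, Eskin, Potrie, Wilkinson and Zhang in class $C^{1+}$ fails in class $C^1$.
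\end{abstract}

\maketitle

\section{Introduction}

A diffeomorphism $f$ of a closed manifold is called {\em partially hyperbolic} when it has an invariant splitting $E^s\oplus E^c\oplus E^u$ such that, for some metric, $E^s$ is contracted, $E^u$ is expanded, and at each point the rates along $E^c$ lie strictly between the other two. The extreme bundles integrate uniquely to the {\em strong} foliations $\cW^s$ and $\cW^u$ \cite{hps}. A foliation is {\em transitive} if some leaf is dense, and {\em minimal} if all leaves are.

We consider partially hyperbolic Anosov diffeomorphisms of $\T^3$ with expanding center. Their foliation $\cW^s$ is minimal, because it is conjugate to a linear one. The conjugacy need not respect $\cW^u$, and whether $\cW^u$ is always minimal has been asked repeatedly \cite{bdu,gmk,ruy}. Gogolev, Maimon and Kolmogorov \cite{gmk} conjectured transitivity for analytic maps close to a linear one, and expected minimality. Rodriguez Hertz and Ures \cite{ru} used three-legged accessibility to prove transitivity for {\em every} $C^1$ diffeomorphism of this kind.

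Later work points towards minimality. Avila, Crovisier and Wilkinson \cite{acw} prove a criterion for it in class $C^{1+}$. They also announce, with Eskin, Potrie and Zhang, that $\cW^u$ is minimal for every $C^{1+}$ diffeomorphism in our setting. For $C^1$-generic results see Crovisier and Potrie \cite{cp}. We show that in the generality of \cite{ru} the answer is negative.

\begin{theorem}\label{main}
Let $A$ be an automorphism of $\T^3$ with eigenvalues $|\lambda_1|<1<|\lambda_2|<|\lambda_3|$. Every $C^1$-neighborhood of $A$ contains a partially hyperbolic Anosov $C^1$ diffeomorphism $f$ with a nonempty, compact, invariant, nowhere dense set saturated by $\cW^u$. In particular, $\cW^u$ is not minimal.
\end{theorem}

Minimality is therefore a matter of regularity, as in Denjoy's theory on the circle. The examples also show how much three-legged accessibility can give. Recall from \cite{ru} that $f$ is {\em $sus$-accessible} if any two points are joined by a stable, a strong unstable and a stable arc, in this order, of uniformly bounded length.

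\begin{corollary}\label{cor}
The diffeomorphisms of Theorem \ref{main} are $C^1$-stably $sus$-accessible. Their strong unstable foliation is transitive and not minimal.
\end{corollary}

We look for a leaf that avoids a small open set. Pulled back, this set lies in many short tubes, almost parallel to the leaves. We alternate two operations. {\em Alignment} moves many short tubes onto a common long leaf segment. It is very cheap, but makes the tubes relatively thicker. {\em Thinning} restores their thinness by raising the center derivative inside them. Its costs tend to zero but are not summable. They are paid on essentially disjoint sets, so the limit is $C^1$.

Pushing continuous curves off an open set at all scales goes back to Hancock \cite{ha}, and thinning is in the spirit of Bowen's horseshoe of positive measure \cite{bo}. Spreading a perturbation over many iterates is a standard $C^1$ device. We also need a quantitative form of the towers and markers of \cite{bc,gu,sz}. We do not claim that the examples preserve volume or are $C^1$-dense.

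\section{Preliminaries}

\subsection{Fibered diffeomorphisms}

Put $\mu=|\lambda_1|^{-1}$, $\nu=|\lambda_2|$ and $\lambda=|\lambda_3|$. {\em Logarithms are in base $\nu$.} We use linear coordinates $(s,c,u)$ along the eigendirections, with the maximum norm, and call the $c$-direction {\em vertical}. Signs play no role: if some eigenvalue is negative, the corresponding expansion rates are read in absolute value. Fix $\alpha,\e>0$ with $\lambda=\nu^{1+\e+\alpha}$ and $\e\le\min(\alpha,1)/100$. Constants $C$ and $O(\cdot)$ depend only on $A$.

We work with smooth maps $f(x)=Ax+\varphi(x)e_c$. Let $F$ be the $c$-component of a lift of $f$, and put $\psi=\log\partial_cF$. Except for auxiliary maps in \S\ref{compress}, they lie in a small $C^1$-neighborhood of $A$, in which $|\psi-1|\le\e/2$. The planes $s=\mathrm{const}$ are the unstable leaves. Let $P(x,R)$ be the square of radius $R$ about $x$ in its plane. Then $f^{-1}P(x,R)\subset P(f^{-1}x,\nu^{-1/2}R)$.

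The bundle $E^u$ is spanned by $X=\partial_u+\xi\partial_c$, where $\xi$ is the bounded solution of
\begin{equation}\label{slope}
\lambda\,\xi\circ f=\partial_uF+\xi\,\partial_cF .
\end{equation}
Differences of slopes contract by at least $\nu^{-\alpha}$ at each iterate. Solving \eqref{slope} along backward orbits shows that $\xi$ is smooth along the planes, with first derivatives $O(\|D^2F\|)$ there.

The conjugacy $\pi_f$, with $\pi_ff=A\pi_f$, moves points vertically by $O(\|\varphi\|_0)$. It is uniformly bi-H\"older. Given another map $f'$, the {\em continuation} of $x$ is $x'=\pi_{f'}^{-1}\pi_f(x)$. The points $f^ix$ and $f'^ix'$ stay on a common vertical, at distance $O(\|f-f'\|_0)$. We write $\Lip_c$ for Lipschitz constants along verticals, and put
$$\dist(f,f')=\|f-f'\|_0+\|\psi-\psi'\|_0+\|\xi-\xi'\|_0+\|\partial_sF-\partial_sF'\|_0 .$$
By \eqref{slope}, a Cauchy sequence for this distance converges in $C^1$.

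\subsection{Markers}

Let $\Per_m$ be the set of periodic points of period at most $m$.

\begin{lemma}\label{marker}
There is an absolute constant $D$ with the following property. If $Q$ is large and $\nu^{-\nu^Q}\le\eta\le1$, there is a set $U$ such that:
\begin{enumerate}
\item the $\eta\nu^{-Q^3}$-neighborhood of $U$ is disjoint from its first $10Q$ iterates;
\item if $\dist(x,\Per_{DQ})\ge\eta$, then $f^{-n}x\in U$ for some $n\in[Q,DQ]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=2\cdot10^9$ and $\varrho(x)=\dist(x,\Per_{DQ})$. This function changes by a bounded factor under $f$. The Anosov closing lemma gives a small $c_0>0$ with $\dist(f^ix,x)\ge10c_0\varrho(x)$ for $1\le i\le DQ$. Cover $\{\varrho\ge\eta\nu^{-Q^3}\}$ by $\nu^{O(Q)}$ balls, with centers $x_k$ and radii $r_k=c_0\varrho(x_k)$, whose triples have bounded overlap. Given $a\in[1,2]$, color $x$ with the least $k$ such that $\dist(x,x_k)<ar_k$. Along an orbit, times at most $DQ$ apart have different colors.

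Given $R\le DQ/20$, we select times by the ruling set procedure of \cite{aglp}. For each binary digit of the color in turn, delete the surviving times with digit $1$ that are at distance less than $R$ from a surviving time with digit $0$. The final survivors are $R$-separated and $O(QR)$-dense. Subdivide their gaps, by a fixed rule, into gaps of length in $[R,2R)$. Whether time $0$ is selected depends only on the colors at times $|i|\le m=O(Q^2)$. Let $U(a,R)$ be the set of points with $\varrho\ge\eta\nu^{-Q^2}$ for which it is selected.

Put $\theta=\nu^{-Q^{5/2}}$. Call $x$ {\em bad} for $a$ if an iterate of order $|i|\le m+DQ$ of the ball of radius $\theta\varrho(x)$ about $x$ meets one of the spheres $\{\dist(\cdot,x_k)=ar_k\}$. For uniformly distributed $a$, this has probability at most $\theta\nu^{O(Q^2)}$. The set $\{\varrho\ge\eta\}$ is covered by $\theta^{-3}\nu^{O(Q)}$ balls of half that radius. So there are four values $a^{(1)},\dots,a^{(4)}$ such that no center is bad for all four.

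Let $R_j=100^{5-j}Q$. Let $U_j$ consist of the points whose $\eta\nu^{-Q^3/2}$-ball lies in $U(a^{(j)},R_j)$. The set
$$\widehat U=\bigcup_j\Big(U_j\setminus\bigcup_{j'<j,\ |i|\le10Q}f^iU_{j'}\Big)$$
is disjoint from its first $10Q$ iterates. Let $U$ consist of the points whose $\eta\nu^{-Q^3}$-ball lies in $\widehat U$.

If $\varrho(x)\ge\eta$, then for some $j$ the relevant colors are constant on the $\theta\eta/4$-ball about $x$. Hence $f^{-n}x\in U_j$ for at least four $n\in[Q,Q+10R_j]$. If the $\eta\nu^{-Q^3}$-ball about $f^{-n}x$ meets $f^iU_{j'}$, with $|i|\le10Q$, then $f^{-n-i}x\in U(a^{(j')},R_{j'})$. For each $j'<j$ this happens for at most one of these $n$. So one of them has $f^{-n}x\in U$.
\end{proof}

\subsection{Systems of boxes}

The construction depends on a large integer $q_0$. It runs in cycles, each with an integer $q\ge q_0$, and $o(1)$ refers to $q\to\infty$. Put
$$\omega=\nu^{-q^3},\qquad G=q^9,\qquad Q=q^{10},\qquad T=q^{11},\qquad L=q^{13}.$$
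Define $\rho_0$ by $\log\log(1/\rho_0)=q_0^2$. Put $\kappa=1/\log\mu<1/2$, $a_0=1-\kappa/10$ and $a_1=1-\kappa/20$.

In \S\ref{initial} we choose a nonempty open set $H$. Let $\Lambda$ be the set of points within vertical distance $\rho_0^{a_1}$ of $\{x: A^{-i}x\notin H\text{ for all }i\ge1\}$. For some $\gamma=\nu^{-O(q_0^{10})}$ it will satisfy:
\begin{itemize}
\item[(P)] If $\delta\le\rho_0^{a_1}$, every segment of length $\delta/10$ in the $s$-direction contains a point at distance at least $2\gamma\delta$ from $\Lambda$.
\end{itemize}
All our maps have $\|f-A\|_0\le\rho_0^{1-o(1)}$, so $f^{-1}\Lambda\subset\Lambda$.

Let $\cF\supset H$ be an open set, called the {\em forbidden set}. A point $x$ is {\em free} if $\pi_f(f^{-i}x)\notin\cF$ for all $i\ge1$. It is an {\em entrance point} if it is free and $\pi_f(x)\in\cF$. Both notions are preserved by continuation. Free points lie in $\Lambda$.

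A {\em box} of height $\rho$, length $\ell$, scale $\delta$ and defect $d$ is a set
$$B=\{s\in I,\ |t|\le1,\ |\zeta|\le1\},\qquad t=(u-u_0)/\ell .$$
Here $I$ is an open interval of length at most $\delta$. The two {\em faces} $s\in\partial I$ are at distance at least $\gamma\delta$ from $\Lambda$. The {\em chart} $\zeta=\zeta(c,u)$ is smooth and satisfies, on $B$,
\begin{equation}\label{box}
\tfrac12\le\rho\,\partial_c\zeta\le2,\qquad \rho\Lip_c(\log\partial_c\zeta)\le\omega,\qquad \ell\,|X\zeta|\le d .
\end{equation}
The {\em inner box} is $\{|t|,|\zeta|<1/2\}$ and the {\em axis} is $\{|t|\le1/4,\ \zeta=0\}$. The {\em tube} of width $w$ is $\{|t|<\tau,\ |\zeta|<w\}$. Always $\tau\le1/5$ and $w,d\le\omega$.

\begin{definition}
A {\em system} consists of a map $f$, a forbidden set $\cF$, an integer $W\ge Q$, and finitely many disjoint boxes with common parameters and union $\cB$, such that:
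\begin{itemize}
\item[(S1)] $f^i\cB\cap\cB=\emptyset$ for $1\le i\le W$.
\item[(S2)] Every entrance point lies in a tube, and every box contains one.
\item[(S3)] Some point $z$ has $f^{-i}z$ outside the inner boxes for all $i\ge0$, and each point of its plane has only finitely many backward iterates in $\pi_f^{-1}\cF$.
\item[(S4)] $\rho\Lip_c\psi\le\omega$.
\end{itemize}
It is {\em $q$-thin} if $w,d\le\nu^{-3DQ}$ and $W\ge MQ$, where $M=D+\lceil3D/\alpha\rceil$.
\end{definition}

We keep track of two more numbers. For all maps constructed so far, $F$ is independent of $s$ within distance $r$ of $\Lambda$. The second derivatives of $F$ and of the functions $\rho\zeta$ are bounded by $N$. The following standing hypotheses are verified in \S\ref{induction}, at each moment, from the estimates for the preceding operations.
\begin{itemize}
\item[(H0)] With $n=\log\log(1/\rho)$, we have $\sqrt n-1\le q\le n+1$. Also $\omega^{-1}\le\ell/\rho\le\nu^{O(Q)}$ and $N\le\rho^{-2}$, and both $\delta$ and $\min(\delta,r)$ are $\rho^{a_1+o(1)}$.
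\item[(H1)] There is a function $\tilde\psi$, fixed during the cycle, with $|\tilde\psi-1|\le\e/2$ and $\Lip\tilde\psi\le\rho^{-1/4}$, such that $|\psi-\tilde\psi|\le(\log1/\rho)^{-2}$ on $P(x,\rho\nu^{T/10})$ for every free $x$.
\item[(H2)] Free points are at distance at least $\rho^{a_0}$ from $\Per_{DQ}$.
\end{itemize}
By (H0), $\nu$ raised to any fixed polynomial in $q$ is $\rho^{-o(1)}$. In particular, $\ell$ and $\rho\nu^{O(T)}$ are much smaller than $\gamma\delta$.

\subsection{Cuts, moves and charts}

By (P), we can {\em cut} the boxes into boxes of any smaller scale allowed by (H0), discarding the pieces without entrance points. A {\em fine cut} has scale $\gamma^4\nu^{-KT}\min(\delta,r)$, where $K=K(A)$ is large. After it, the backward iterates of a box of order up to $3T$ stay in the region where $F$ is independent of $s$, and they meet no face of the uncut boxes.

To {\em shrink} by a factor $\theta<1$ is to replace $\zeta$ by $\zeta/\theta$. This multiplies $\rho$ by $\theta$ and divides $w,d$ by $\theta$. Cuts and shrinking preserve (S3). So does adding to $\cF$ the $\pi_f$-image of an open subset of $\{|t|,|\zeta|\le1/4\}$ in each box, because backward orbits in the plane of $z$ converge to that of $z$.

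Fix an even bump function $\chi$, supported in $(-1/2,1/2)$ and equal to $1$ on $[-1/4,1/4]$. Let $\chi_I$ be a bump function supported in $I$ and equal to $1$ at distance $\gamma\delta/2$ or more from $\partial I$. A {\em move} with amplitudes $v=v_B(t)$ replaces $f$ by $f'=f\circ h$. Here $h$ is the vertical diffeomorphism, supported in the inner boxes, with
$$\zeta\circ h^{-1}=\zeta+\chi_I(s)\chi(t)\chi(\zeta)v(t).$$
It preserves (S1) and (S3).

\begin{lemma}\label{move}
Suppose that $|v|,|v'|\le\sigma=O(\omega)$ and that $F$ is independent of $s$ on each box. Then:
\begin{enumerate}
\item $\dist(f,f')$ and $\rho\Lip_c\psi'$ are $O(\omega)$, and $\|f-f'\|_0=O(\rho)$.
\item If $f^{-i}x\notin\cB$ for $1\le i\le m$, then $|\xi'-\xi|(x)\le C\nu^{-\alpha m}(\sigma+d)\rho/\ell$.
\item If $f^ix$ is outside the inner boxes for $1\le i\le m$, then the continuation of $x$ is within $C\rho\nu^{-(1-\e)m}$ of $h^{-1}x$.
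\end{enumerate}
\end{lemma}

\begin{proof}
Write $Dh\,X(x)=X(hx)+\theta_h(x)\partial_c$. Applying both sides to $\zeta$ gives $|\theta_h|\le C(\sigma+d)\rho/\ell$. Invariance gives
\begin{equation}\label{difference}
(\xi'-\xi)(f'x)=\lambda^{-1}\partial_cF(hx)\big(\theta_h(x)+\partial_ch(x)\,(\xi'-\xi)(x)\big).
\end{equation}
Summing along the past proves (2), including the case $m=0$. By \eqref{box}, $\log\partial_ch$ and $\rho\Lip_c\log\partial_ch$ are $O(\omega)$. The change in $\partial_sF$ is $O(\rho/\gamma\delta)$. With (S4), this proves (1). For (3), note that $f'^m(h^{-1}x)=f^mx$ and pull back along the vertical.
\end{proof}

Such a move replaces $r$ by $\min(r,\gamma\delta/2)$. In all our moves, $\rho v$ has second $u$-derivative $O(N)$, so $N$ is replaced by $C(N+1/\rho)$.

\begin{lemma}\label{chart}
Let $x$ be free and $R=\rho\nu^{T/10}$. On $P(x,R/2)$, let $z_x$ solve $Xz_x=0$, with $z_x=c-c(x)$ on the vertical through $x$. Then
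$$\partial_cz_x=1+o(1),\qquad \Lip_c\log\partial_cz_x\le C\Lip_c\psi,\qquad \|D^2z_x\|\le CN .$$
Extend $z_x$ independently of $s$. If $\delta'\ge R$, and $F$ is independent of $s$ within $2\mu^b\delta'$ of $f^{-i}x$ for $0\le i\le b$, then $|Xz_x|\le C\nu^{-\alpha b}$ for $|s-s(x)|\le\delta'$.
\end{lemma}

\begin{proof}
Let $\bar y$ be the point where the leaf of $y$ crosses the vertical through $x$. Then
$$\log\partial_cz_x(y)=\sum_{i\ge1}\big(\psi(f^{-i}\bar y)-\psi(f^{-i}y)\big).$$
The terms with $i\le10\log(1/\rho)$ add up to $o(1)$ by (H1). So do the others, since $N\le\rho^{-2}$. The same series gives the Lipschitz bound. The remaining derivatives follow from $\partial_uz_x=-\xi\partial_cz_x$.

For the last claim, take two points that differ only in $s$. They have the same $(c,u)$-coordinates and the same coefficients in \eqref{slope} for $b$ backward iterates. So their slopes differ by $O(\nu^{-\alpha b})$.
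\end{proof}

\section{Proofs of the main results}

A cycle applies the next two propositions, which are proved in Sections \ref{alignment} and \ref{thinning}. Primes refer to the new system.

\begin{proposition}\label{align}
From a $q$-thin system one obtains a system with $\cF'\supset\cF$,
$$\rho'=\rho\nu^{-L(1+o(1))},\quad \ell'=\rho'/\omega,\quad \tau'=\tfrac1{100},\quad \nu^{-q^8}\le w'=d'\le\nu^{-q^8/2},$$
and charts with $\rho'\partial_c\zeta'=1+o(1)$, such that:
\begin{enumerate}
\item $\dist(f,f')\le Cq^4\omega$ and $\|f-f'\|_0\le C\rho$.
\item If $x$ is free for $\cF'$, then $f'^ix$ is free for $\cF$ whenever $i\le L/(1+2\e)$.
\item $\psi'$ varies by at most $\omega^{3/4}$ on vertical segments of length $\rho'\nu^{5T}$.
\item The new free points are at distance at least $\rho'^3$ from $\Per_T$.
\item $\min(\delta',r')\ge\gamma^{O(q^4)}\nu^{-L/2-o(L)}\min(\delta,r)$ and $N'\le\nu^{o(L)}(N+1/\rho')$.
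\end{enumerate}
\end{proposition}

\begin{proposition}\label{thin}
From a system given by Proposition \ref{align} one obtains a $(q+1)$-thin system with $\cF'\supset\cF$ and $\rho'=\rho\nu^{-O(Q)}$, and a set $E$, such that:
\begin{enumerate}
\item Each term of $\dist(f,f')$ is at most $\omega^{1/2}$, except that on $E$ we only have $|\psi-\psi'|\le C/q$. Moreover, $\|f-f'\|_0\le\rho\nu^{4T}$.
\item $P(x,\rho\nu^{T/5})\cap E=\emptyset$ for every new free point $x$.
\item Each point of $E$ is joined, by a segment in the $s$-direction shorter than $r/2$, to a square $P(x,\rho\nu^{O(T)})$, where $x$ is free for the forbidden set at the beginning of the cycle.
\item $\min(\delta',r')\ge\gamma^{O(q)}\nu^{-o(L)}\min(\delta,r)$ and $N'\le\nu^{o(L)}(N+1/\rho')$.
\end{enumerate}
\end{proposition}

\subsection{The initial system}\label{initial}

Take $f=A$, $q=q_0$, $\rho=\rho_0$, $\ell=\rho/\omega$, $\tau=1/100$ and $w=\nu^{-3DQ}$. The charts are affine functions of $c$, so $d=0$. Put $p_0=q_0^{22}$. Distinct points of $\Per_{2p_0}$ are at least $\nu^{-O(p_0)}$ apart, since they are rational with denominators $\nu^{O(p_0)}$.

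Fix a homoclinic orbit of $0$. Choose a cube of side $\nu^{-O(Q)}$ that is disjoint from its first $MQ$ iterates and from a fixed neighborhood of the closure of that orbit. Tile the middle half of its $(c,u)$-section by rectangles $|u-u_j|\le\ell/400$, $|c-c_j|\le w\rho/4$. Color them with $O(1/w)$ colors, so that the larger rectangles $|u-u_j|\le\ell$, $|c-c_j|\le\rho$ of any one color are disjoint. Give each color two $s$-intervals of length $\nu^{-O(Q)}$ in the cube, the triples of all these intervals being disjoint.

Over each large rectangle use one of its two intervals, chosen so that the product with the doubled interval stays $\rho^{1/3}$ away from $\Per_{p_0}$. This is possible. Otherwise two distinct periodic points would be within $3\rho^{1/3}$ of one short stable segment, and their forward iterates would come within a positive power of $\rho$ of each other. Let $H$ be the union of the tubes of these products.

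We check (P). The stable direction is algebraic and totally irrational, hence Diophantine. So there is $R=\nu^{O(Q)}$ such that each stable segment of length $R$ crosses the middle of the cube. It then contains the center of a set $\{|s|\le1/R,\ |c|,|u|\le w\rho/4\}$ lying in $H$. Take the least $i$ with $\mu^i\delta/10\ge R$. Then $\nu^iw\rho\ge\rho^{1-\kappa a_1+o(1)}$, which is much larger than $\rho^{a_1}$. Applying $A^i$ gives (P), with $\gamma=1/(CR^2)$. Extend the chosen intervals slightly, so that their ends are given by (P) with $\delta=\rho^{a_1}$.

On each periodic orbit of period $m\le p_0$ choose a point $p$, and let
$$H_p=p+\{s\in I_p,\ |u|<\ell/100,\ |c|<w\rho\}.$$
Here the ends of $I_p$ are $\pm\rho^{1/2}(1+o(1))$ and are again given by (P). Put $\cF_0=H\cup\bigcup H_p$. Entrance points in $H_p$ lie over the two intervals of $I_p\setminus\lambda_1^mI_p$, and we add a box over each. These intervals form a fundamental domain for $A^m$, so (S1) holds with $W=MQ$. The complement of $\Lambda$ is forward invariant, so we can cut everything at scale $\rho^{a_1}\mu^{-p_0}$. For (S3), take a periodic point of period in $(p_0,2p_0]$ that shadows the homoclinic orbit. We have a $q_0$-thin system.

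The sets $A^iH_p$ with $\rho^{-1/8}\le\mu^i\le\rho^{-1/4}$ contain the $2\rho^{a_0}$-balls about all points of the orbit of $p$. Hence
\begin{equation}\label{far}
\dist(x,\Per_{p_0})\ge2\rho_0^{a_0}\quad\text{for every free point $x$.}
\end{equation}

\subsection{The induction}\label{induction}

Let $f_k,\cF_k,\rho_k,q_k$ be the data at the beginning of cycle $k$, and $n_k=\log\log(1/\rho_k)$. Put $q_{k+1}=q_k+1$ if $q_k<n_k$, and $q_{k+1}=q_k$ otherwise. The sequence $n_k$ tends to infinity with increments $O(L_k\nu^{-n_k})$. So $|q_k-n_k|\le2$ after the first $2q_0^2$ cycles. Each value $q$ is used in at most $\nu^{q+3}$ cycles. Hence $\sum\omega_k^{1/2}$ converges, and tends to $0$ as $q_0\to\infty$.

{\em Verification of} (H0). At the beginning of each cycle we cut, if necessary, so that $\delta\le\rho^{a_1}$. Once $q\ge q_0^2/2$, a cycle multiplies $\min(\delta,r)$ by at least $\nu^{-0.6L}$, while it multiplies $\rho^{a_1}$ by at most $\nu^{-0.9L}$. The earlier cycles lose in total a power of $\nu$ that is polynomial in $q_0$. So both scales remain $\rho^{a_1+o(1)}$. The bounds on $N'$ give $N\le\nu^{L}/\rho$ inductively.

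{\em Verification of} (H1). Let $E_k$ be the exceptional set of cycle $k$. The later changes of the map are of the order of the height at which Proposition \ref{thin} was applied, or smaller. So by part (2) of that proposition, the squares in (H1) miss all exceptional sets already created.

Let $\tilde\psi$ be the function $\psi$ of the last $f_k$ with $\rho_k\ge\rho^{1/10}$, or $\tilde\psi=1$ if there is none. Its Lipschitz constant is $O(\rho^{-1/5})$. With $n=\log\log(1/\rho)$, there are at most $\nu^n$ subsequent cycles. Each changes $\psi$ on our squares by at most $\nu^{-n^{3/2}/20}$. This gives (H1).

{\em Verification of} (H2). Let $C_*$ be a large constant. While $\rho\ge\rho_0^{C_*}$ we have $DQ\le p_0$, and \eqref{far} applies. Afterwards, apply Proposition \ref{align}(4) to an earlier cycle of height $\rho^{2/C_*+o(1)}$. Its parameter is $q-O(1)$, so it covers the periods up to $DQ$. The conjugacies are uniformly bi-H\"older, so the resulting distance exceeds $\rho^{1/2}$ if $C_*$ is large.

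{\em Convergence.} Let $x\in E_k$ and $j<k$. The square given by Proposition \ref{thin}(3) misses $E_j$, as above. Also, $\psi_{j+1}-\psi_j$ is independent of $s$ between $x$ and this square. So $|\psi_{j+1}-\psi_j|(x)\le2\omega_j^{1/2}$. In a finite sum, apply this to the last $k$ with $x\in E_k$. We get, for every $x$,
$$\sum_{k\ge m}|\psi_{k+1}-\psi_k|(x)\le \frac C{q_m}+2\sum_{k\ge m}\omega_k^{1/2}.$$
The other terms of $\dist(f_k,f_{k+1})$ are summable. For large $q_0$, all maps therefore stay in any prescribed $C^1$-neighborhood of $A$. The induction continues forever, and $f_k$ converges in $C^1$ to a partially hyperbolic Anosov diffeomorphism $f$.

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Let $z_k$ be given by (S3). The backward orbit of a point of $P(z_k,\rho_k/100)$ avoids the tubes, so it contains no entrance point. It meets $\pi_{f_k}^{-1}\cF_k$ only finitely often, hence never.

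Put $m_k=\sum_{j<k}\lfloor L_j/(1+2\e)\rfloor-1$. By Proposition \ref{align}(2), the set $f_k^{m_k}P(z_k,\rho_k/100)$ and all its backward iterates avoid $\pi_{f_k}^{-1}H$. This set contains a strong unstable arc of length at least $\lambda^{m_k}\rho_k/100$. These lengths tend to infinity, because $1+\e+\alpha>1+2\e$.

Both $\xi_k$ and $\pi_{f_k}$ converge uniformly. A subsequence of the arcs thus converges to a complete leaf $\mathcal A$ of $\cW^u(f)$, all of whose backward iterates avoid the open set $\pi_f^{-1}H$. The set $\bigcap_m\overline{\bigcup_{i\ge m}f^{-i}\mathcal A}$ is nonempty, compact, invariant, saturated and proper. It is nowhere dense, since $f$ is transitive.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

\begin{proof}
If $f$ were not accessible, the conjugacy would carry $\cW^u$ to the linear strong unstable foliation, which is minimal (\cite{rgz}; see \cite[Section 6]{ru}). So $f$ is accessible. An accessible map with one-dimensional center and minimal $\cW^s$ is stably $sus$-accessible \cite[Theorem 1.3]{ru}. Finally, $sus$-accessibility implies that $\cW^u$ is transitive \cite[Theorem 1.1]{ru}.
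\end{proof}

\section{Alignment}\label{alignment}

We prove Proposition \ref{align} in steps $j=0,\dots,J$, where $J=q^4=L/G$. Each step pulls every box $B$ back by a time $n=n(B)$, and moves the resulting short tubes into long ones. Until \S\ref{end}, primes refer to the result of one step.

\subsection{The times}

Let $f_*$ be the initial map. Take $U$ from Lemma \ref{marker}, applied to $f_*$ with $\eta=\rho^{a_0}$. Say that a set is {\em near} $V$ if it lies within $\rho^{a_1-o(1)}$ of $V$. Boxes have at most this diameter, and all maps of this section are at least this close to $f_*$. Nearness survives polynomially many (in $q$) iterates, and the corresponding Birkhoff sums of $\tilde\psi$ change by $o(1)$. The margin of $U$ is $\rho^{a_0+o(1)}$, which is much larger.

After step $j$ the boxes will be near
$$V_j=\Big\{y:\ f_*^my\in U\text{ and }\Big|\sum_{0\le i<m}\tilde\psi(f_*^iy)-jG\Big|\le1\text{ for some }m\ge0\Big\}.$$
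At step $0$, use (H2) to choose $n\in[Q,DQ]$ with $f^{-n}B$ near $U$. Put $\rho'=\nu^{-2DQ}\rho$ and $\ell'=\ell$.

At step $j\ge1$, choose $n$ so that $f^{-n}B$ is near $V_j$ and the sum of $\tilde\psi$ along these $n$ iterates is $G+O(1)$. Put
$$\rho'=\nu^{-G}\omega^3\rho,\qquad \ell'=\max\big(\rho'/\omega,\ \nu^{-(1+\alpha/2)G}\ell\big).$$
In these steps $\ell/\rho$ does not increase, and it equals $1/\omega$ after $O(q)$ of them.

For an entrance point $x\in B$, let $\rho_B=\rho/\partial_cf^n(f^{-n}x)$. By (H1),
\begin{equation}\label{sizes}
\omega^{-2}\le\rho_B/\rho'\le\Delta,\qquad 200\lambda^{-n}\ell\le\ell',
\end{equation}
where $\Delta=\nu^{2DQ}$ at step $0$ and $\Delta=C\omega^{-3}$ afterwards. Step $j$ will produce $W'=Q$, $\tau'=1/100$ and $w'=d'=\nu^{-q^8}\omega^{-4j}$. Before step $0$ we may take $w=d=\nu^{-3DQ}$.

Suppose that $x$ is near $V_{j'}$ and $f^ix$ is near $V_j$, with $0\le i\le8Q$. The two corresponding visits to the neighborhood of $U$ either coincide or are more than $10Q$ apart. So $\sum_{k<i}\tilde\psi(f_*^kx)+(j-j')G$ is either $O(1)$ or at least $9Q$ in absolute value. This has two consequences.
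\begin{itemize}
\item[(V1)] If $j'=j$, then $i\le i_0$, where $i_0=O(1)$.
\item[(V2)] If $j-q\le j'<j$, then $i>Q$.
\end{itemize}

\subsection{The stable scales}

In the first $O(q)$ steps, until $j>q+1$ and $\ell/\rho=1/\omega$, let $\delta'$ be the scale of a fine cut and put $b=T$. Afterwards put $\delta'=\gamma^4\nu^{-G/2}\delta$ and $b=G$. In both cases $\nu^{-\alpha b}\ell'/\rho'\le w^2$. We claim:
\begin{itemize}
\item[(F)] $F$ is independent of $s$ within $2q\mu^b\delta'$ of $f^{-i}x$, for every entrance point $x$ and $0\le i\le n+b$.
\end{itemize}
In the first case this follows from the choice of $K$. In the second, (V2) shows that the moves of the last $q$ steps are trivial on these balls. There $f$ agrees with the map produced by step $j-q-1$. The construction below ends each step with $r\ge\gamma^3\nu^{-O(G)}\delta$. For that earlier map this radius is at least $\nu^{Q/2-O(G)}\delta'$, which proves (F).

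\subsection{One step}

Cut the boxes at scale $\gamma\delta'\mu^{-\max n}/10$. In each piece $B$ choose an entrance point $x_B$, and put $y_B=f^{-n}x_B$. For such a point $y$, Lemma \ref{chart} and (F) give $\ell'|Xz_y|\le Cw^2\rho'$ on the sets
$$\Pi_y(k)=\{|s-s(y)|\le k\delta'/10,\ |u-u(y)|\le k\ell'/200,\ |z_y|\le k\rho'/\omega\},\quad k\le q .$$
Go through the points $y_B$, and retain one if it is not in $\Pi_y(1)$ for any $y$ already retained. Neighboring functions $z_y$ agree up to an additive constant, a factor $1+o(1)$ and an error $o(\rho')$. So for bounded $k$, each $\Pi_y(k)$ contains boundedly many retained points.

To each retained $y$ associate
$$B_y=\{s\in I_y,\ |u-u(y)|\le\ell',\ |z_y-c_y|\le\rho'\}.$$
Here $I_y$ has length at most $\delta'$, contains the $\delta'/4$-neighborhood of $s(y)$, and has ends given by (P). Choose the numbers $|c_y|\le\rho'/\omega$ successively, so that $f^iB_y\cap B_{y'}=\emptyset$ for $y\ne y'$ and $|i|\le i_0$. This is possible, since each of the boundedly many earlier neighbors excludes an interval of length $O(\rho')$. By (H2) and the closing lemma, also $f^iB_y\cap B_y=\emptyset$ for $1\le i\le i_0$.

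Assign to each piece $B$ a retained $y$ with $y_B\in\Pi_y(1)$. Make the move whose amplitude on $B$ is the constant $v$ for which $z_y(f^{-n}h^{-1}x_B)=c_y$. By (H1) and (F), the function $\zeta\circ f^n$ is independent of $s$ and has vertical derivative comparable to $1/\rho_B$. So $v=O(\omega)$ by \eqref{sizes}.

Let $x'$ be the continuation of any entrance point of $B$. Lemma \ref{move}(3) gives $|\zeta(x')-v|\le Cw$. Along a level curve of $\zeta$, the function $z_y\circ f^{-n}$ varies by $O(d\rho_B+w^2\rho')$. Also $f'^{-n}x'=f^{-n}x'$, by (S1). This point therefore lies in
\begin{equation}\label{lands}
\{s\in I_y,\ |u-u(y)|<\ell'/100,\ |z_y-c_y|\le C\Delta w\rho'\},
\end{equation}
and $C\Delta w<w'$.

For $j\ge1$, the new boxes are the $B_y$, with charts $(z_y-c_y)/\rho'$. By (V2), their first $Q$ backward iterates avoid the old boxes. Lemma \ref{move}(2) then bounds their defect for $f'$ by $Cw^2+C\nu^{-\alpha Q}$. Property (S1) follows from (V1) and the choice of the $c_y$.

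For $j=0$, the move may bend the leaves in $B_y$, and we bend the boxes with them. Put $m=\lceil3D/\alpha\rceil Q$ and $\Psi=f'^mf^{-m}$. This map moves points vertically by at most $\rho\nu^{O(Q)}$. It fixes each $f^{-n}B$ pointwise, because $n+m\le W$. Make a fine cut of the sets $\Psi(B_y)$, and keep the pieces containing one of the points $f^{-n}x'$. Give them the charts $(z_y\circ\Psi^{-1}-c_y)/\rho'$, which are independent of $s$.

The function $\log\partial_c\Psi^{-1}$ is a difference of two backward Birkhoff sums. It is $o(1)$ by (H1), and its vertical Lipschitz constant is $O(\omega/\rho)$. Moreover, $D\Psi^{-1}$ sends the slope $\xi'$ to $\xi+O(\nu^{-\alpha m}\rho/\ell)$. So the defect is $O(\nu^{-DQ})$. The new boxes are disjoint and near $U$, which gives (S1).

In both cases, add to $\cF$ the $\pi_{f'}$-images of the new tubes. By \eqref{lands}, each old entrance point has its $n$-th preimage in a new tube. So the new entrance points lie in the new tubes. Also, if $x$ is free for $\cF'$, its first $\min n$ iterates are free for $\cF$. Since $\rho'$ is much smaller than $\rho$, \eqref{box} and (S4) hold. After checking (S3), we discard the boxes without entrance points.

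\subsection{Persistence of (S3)}

Every vertical segment of length $5\rho'$ contains a point whose forward $f'$-orbit avoids the new inner boxes. Indeed, if the segment meets no inner box, iterate it once and take a subsegment of length $5\rho'$. Otherwise it has a subsegment of length $\rho'/4$ in a box but outside its inner box. The next $Q$ iterates of this subsegment avoid all boxes, and the last is longer than $5\rho'$. Repeat, and take the nested intersection.

Replace $z$ by a backward iterate, so that its orbit $z_i$ avoids the old inner boxes for all $i\le\max n$. This part of the orbit is the same for $f$ and $f'$. Choose $z'$ as above within vertical distance $5\rho'$ of $z$, and write $z'_i=f'^iz'$. Let $m\ge0$, and let $(y_i)_{i\le m}$ be a backward $f'$-orbit with $y_m\in P(z'_m,\rho'/100)$. It avoids the new tubes for $0\le i\le m$.

We claim that it avoids $\pi_{f'}^{-1}\cF$ altogether. If not, by (S3) it has a first visit $y_i$, which is an entrance point in some old piece $B$. Then $y_{i-n}$ is in a new tube, so $i<n$. The point $z'_i$ lies in $B$, with $|t|<1/4$ and $\zeta=O(\omega)$. The points $z_{i-n}$ and $z'_{i-n}$ are within $5\rho'\le5\omega^2\rho_B$ of each other. So $z_i$ is in the inner box of $B$, a contradiction.

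The inner boxes and $\cF'$ are open. So any accumulation point of $z'_m$, as $m\to\infty$, has its backward orbit outside the new inner boxes. Its square of radius $\rho'/100$ has no backward iterate meeting $\pi_{f'}^{-1}\cF'$, and the same holds for its preimages. This proves (S3).

\subsection{End of the proof}\label{end}

In the last step, before checking (S3), we add a few boxes. Consider each periodic orbit of period at most $T$ that passes within $\rho'^2$ of a point free for $\cF$. Its period exceeds $DQ$, by (H2). By (V1), some backward iterate $y$ of this free point, of order at most $10Q$, has no iterate of order $|i|\le Q$ near $V_J$.

Add a box about $y$, with chart $z_y/\rho'$ and the scale of a fine cut, and add its tube to the forbidden set. Distinct points of $\Per_T$ are at least $\nu^{-O(T)}$ apart, so (S1) still holds. The proof of (S3) is unchanged. Every point within $\rho'^3$ of the periodic orbit has a backward iterate in this tube. This proves (4). Finish by cutting all boxes to the same scale.

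Part (1) follows from Lemma \ref{move}. Part (2) follows from $n\ge G/(1+2\e)$. For (3), apply (S4) at step $\lfloor J/2\rfloor$; the later steps change $\psi$ by $O(q^4\omega)$. For (5), we made $O(q)$ fine cuts, and $qT=o(L)$. Each other step multiplies $\delta$ by $\gamma^4\nu^{-G/2}$. The bound $N+1/\rho$ acquires a factor $\nu^{O(Q)}$ at step $0$ and a bounded factor at each later step. \qed

\section{Thinning}\label{thinning}

We prove Proposition \ref{thin} in three stages. Let $e=\nu^{-M_1Q}$, where $M_1=M_1(A)$ is chosen at the end. Choose a smooth function $\beta(t)$ with values in $[0,2w]$ and derivatives $O(w)$, supported in $|t|\le1/50$ and equal to $2w$ for $|t|\le1/100$. The {\em lens} of a box is
$$\{|\zeta|<\beta(t)+e(1-(25t)^2)\}.$$
It contains the tube. Let $\cL$ be the union of the lenses. Let $\Gamma$ be the union of the axes and of the closed upper and lower boundaries of the lenses. When we shrink, $\beta$ and $e$ are rescaled with $\zeta$.

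\subsection{Separation}

We arrange that
\begin{equation}\label{sep}
f^i\Gamma\cap\cB=\emptyset\qquad\text{for }1\le i\le m,
\end{equation}
with $m=2T$. This holds for $m=Q$ by (S1). Assume it for some $m<2T$, and make a fine cut.

Let $B$ be a piece and $m<i\le m+Q$. If $f^{-i}B$ meets $\Gamma$, it lies in a single uncut box. By (S1), this happens for at most one $i$. In the $(c,u)$-plane, $B$ then meets at most three curves of $f^i\Gamma$. They are graphs over $u$ with slope $\xi+O(\nu^{-\alpha Q}\rho/\ell)$. So $\zeta$ varies along each of them, in $B$, by at most $2d+C\nu^{-\alpha Q}\le\omega^2$.

Choose a constant $|v|\le\omega$ such that $\{|\zeta-v|\le\omega^2\}$ misses these curves. Make the move with amplitude $v$, take the chart $(\zeta-v)/\omega^2$, and make a fine cut. On the remaining pieces $\chi_I=1$, so $h$ maps the new $\Gamma$ into the old one.

For $x$ in the new $\Gamma$ we have $f'^ix=f^i(hx)$ for $1\le i\le m+1$. Suppose that $f'^ix$ is in a new box, with $m<i\le m+Q$. By (S1), the orbit meets no old box between times $m$ and $i$. So again $f'^ix=f^i(hx)$, contrary to the choice of $v$. Thus \eqref{sep} holds for $m+Q$.

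There are fewer than $2q$ rounds. So $\beta$, $|\beta'|$ and $d$ stay below $\omega^{10}$, and $e$ stays below $\nu^{-(M_1-1)Q}$. By Lemma \ref{move}(3), the entrance points stay in the lenses.

Now add $\pi_f(\cL)$ to $\cF$ and make a fine cut. For each remaining $B$ and $1\le i\le2T$, the connected set $f^{-i}B$ misses the boundaries of the uncut lenses. It has a point outside them, because $B$ contains a free point. Hence
\begin{equation}\label{wander}
f^i(\cL\cup\Gamma)\cap\cB=\emptyset\qquad\text{for }1\le i\le2T .
\end{equation}

\subsection{Compression}\label{compress}

Take $\vartheta=O(1/q)$ with $(1-\vartheta)^T\le e$, and put $\beta_j=(1-\vartheta\chi_I(s))^j\beta(t)$. Let $S$ be a smooth odd nondecreasing function, equal to $1$ on $[1,\infty)$. For $1\le j\le T$, define a vertical map $h_j$ by
$$\zeta\circ h_j^{-1}=\zeta-\vartheta\,\chi_I(s)\,\beta_{j-1}\,S\Big(\frac{\zeta}{\beta_{j-1}+e/2}\Big)\chi(\zeta),$$
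and put $h_j=\mathrm{id}$ for $T<j\le2T$. Let $H_j=h_1\cdots h_j$. It fixes the axes, and $\cL_j=H_j^{-1}\cL$ is the union of the lenses with profile $\beta_j$. The function $\log\partial_ch_j$ is $O(1/q)$ on $\cL_j$ and $O(\omega)$ elsewhere.

The maps $g_j=fH_j$ need not be $C^1$-close to $f$, so we spread the perturbation by a conjugacy. Put $g_0=f$ and
$$\Phi_j=g_{j-1}\cdots g_0f^{-2T},\qquad \hat f_j=\Phi_j^{-1}g_j\Phi_j,\qquad k_j=\Phi_j^{-1}h_j\Phi_j .$$
Then $\hat f_0=f$ and $\hat f_j=\hat f_{j-1}k_j$. With $g=g_T$ and $\Phi=\Phi_{2T}$, the new map is
$$f'=fk_1\cdots k_T=\Phi^{-1}g\Phi .$$
The map $\Phi$ is vertical, and $\pi_{f'}=\pi_g\Phi$. Put $E=\bigcup_{1\le j\le T}\Phi_j^{-1}\cL_j$.

{\em The center derivative.} Apply to a point of $\cB$ up to $2T$ maps of the form $g_j^{-1}=H_j^{-1}f^{-1}$. After $m$ of them it lies in $\bigcup_{0\le i\le m}f^{-i}\cB$. By \eqref{wander}, each $H_j^{-1}$ is therefore applied outside $\cL$, where its vertical derivative is $1+O(T\omega)$. All orbits involved in $\Phi_j^{-1}(y)$ stay within vertical distance $\rho\nu^{3T}$ of the $f$-orbit of $y$. So Proposition \ref{align}(3) gives
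\begin{equation}\label{distortion}
\log\partial_c\Phi_j^{-1}(y)=\log\partial_cf^{2T-j}(y)+O(T\omega^{3/4}),\qquad y\in\cB .
\end{equation}
The right side varies by $O(T\omega^{3/4})$ on each vertical of a box. Thus $k_j$ moves points by at most $\rho\nu^{3T}$, and
$$\log\partial_ck_j=(\log\partial_ch_j)\circ\Phi_j+O(T\omega^{3/4}).$$

Let $x\in\Phi_j^{-1}\cL_j$, and put $y=H_j\Phi_jx\in\cL$. By \eqref{wander},
\begin{equation}\label{follow}
\Phi_ix=f^{i-j}y\notin\cB\qquad\text{for }j<i\le2T .
\end{equation}
So $x$ lies outside the supports of all later $k_i$. In the chain rule for $k_1\cdots k_T$, at most one factor is therefore evaluated in its lens, and this happens only on $E$. Hence $\psi'-\psi$ is $O(T^2\omega^{3/4})$ outside $E$ and $O(1/q)$ on $E$. The same bounds hold for every $\hat f_j$. In particular, the invariant slope fields of $\hat f_j$, and by conjugacy those of $g_j$, are well defined.

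{\em The slopes.} Consider a $g_j$-orbit segment of length $i$ that ends in $\cB$. Its visits to $\cL_j$ are more than $2T$ apart, and the last is more than $2T$ before the end. Each multiplies the vertical derivative by $\nu^{O(Q)}$, so the total is at most $\nu^{(1+\e)i}$.

As long as the defect is at most $2\omega^{10}$, we have $\theta_{h_j}=O(\rho/\ell)$. Formula \eqref{difference}, applied to $g_j=g_{j-1}h_j$, shows that each $h_j$ adds $O(\nu^{-\alpha Q})$ to the defect. So the defect does stay below $2\omega^{10}$. Conjugation multiplies $\theta_{h_j}$ by $\lambda^{j-2T}\partial_c\Phi_j^{-1}$, which is at most $1$ by \eqref{distortion}. Applying \eqref{difference} to $\hat f_j=\hat f_{j-1}k_j$ gives $\|\xi'-\xi\|_0=O(T\omega)$.

{\em The stable direction.} By Proposition \ref{align}(2), the iterates of order $|i|\le2T$ of entrance points lie in $\Lambda$. After the last fine cut, $F$ is therefore independent of $s$ along all the orbits above. The only dependence on $s$ comes from the functions $\chi_I$. So $\partial_sF$ changes by at most $\nu^{O(T)}\rho/\gamma\delta\le\omega$.

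The orbit that computes $\Phi_j(x)$ follows the backward $f$-orbit of $x$, up to $\rho\nu^{O(T)}$. Since $f^{-1}\Lambda\subset\Lambda$, the vertical components of $f'$ and $\Phi$ are independent of $s$ within $\gamma\delta\nu^{-O(T)}$ of $\Lambda$.

{\em Second derivatives.} On $\cB$, the function $\log\partial_c(g_0^{-1}\cdots g_{j-1}^{-1})$ has vertical Lipschitz constant $O(T\omega/\rho)$, and $\log\partial_ch_j$ has constant $\nu^{O(Q)}/\rho$. Everywhere, $\log\partial_cf^{-2T}$ has constant $O(\omega/\rho)$. On the support of $k_j$ we have $\partial_c\Phi_j\le\nu^{-T/2}$, by \eqref{distortion}. It follows that $\Lip_c\psi'$, and $\Lip_c\log\partial_c(\zeta\circ\Phi)$ on $\Phi^{-1}\cB$, are $O(T\omega/\rho)$. Each $k_j$ is, on its support, a composition of $O(T)$ maps with bounded first derivatives, and the $\hat f_j$ are $C^1$-bounded. So $N$ becomes at most $\nu^{O(T)}(N+1/\rho)$.

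{\em The new system.} Let $x\in\cL$ be an entrance point. By \eqref{wander}, its continuation for $g$ is within $C\rho\nu^{-T}$ of $H_T^{-1}x$. Since $\chi_I=1$ there, it lies in the tube $\{|t|<1/20,\ |\zeta|<3e\}$. Add the $\pi_g$-images of these tubes to $\cF$. Transport the boxes and the point $z$ by $\Phi^{-1}$, make a fine cut, and shrink by $\omega$. We get a system for $f'$, with $w=3e/\omega$ and $d=\omega^8$. By \eqref{wander}, it satisfies:
\begin{itemize}
\item[(Ax)] The first $2T$ iterates of the axes avoid the boxes.
\end{itemize}

{\em The exceptional set.} By \eqref{follow}, each point of $E$ has a backward $f'$-iterate, of order at least $T$, in $\Phi^{-1}\cL_T$. Suppose that the square of radius $\rho\nu^{T/4}$ about this point contains a free point. The corresponding iterate of the free point lies in $\Lambda$, within $\rho\nu^{-T/4}$ of $\Phi^{-1}\cL_T$. So it lies in one of the tubes just added, which is impossible.

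This gives part (2) of Proposition \ref{thin}, since the height has so far decreased by $\nu^{o(T)}$, and the remaining moves have size $O(\rho)$. Part (3) follows from $E\subset\bigcup\Phi_j^{-1}\cB$: take for $x$ the iterate of order $2T-j$ of an entrance point, and use Proposition \ref{align}(2).

\subsection{Straightening}

It remains to reduce the defect. Suppose that (Ax) holds and $\nu^{-O(Q)}\le w\le d\le\omega^8$. Make a fine cut. In each piece take the chart $\zeta'=z_x/(\omega\rho)$, where $x$ is an entrance point. The new boxes lie in the old ones, and Lemma \ref{chart} bounds their defect by $\nu^{-\alpha T/2}$.

The level $\zeta=0$ is a graph $\zeta'=v(t)$ with $|v|,|v'|\le Cd/\omega$. Make the move with amplitude $-v$, make a fine cut, and shrink by $\omega$. The map $h$ sends the new axes into the old ones, so (Ax) persists. By Lemma \ref{move}(2), the new defect is at most $\nu^{-\alpha Q/2}d$.

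An entrance point is within $2w\rho$ of an old axis. By (Ax), its $i$-th iterate avoids the inner boxes as long as $2w\nu^{(1+\e)i}<1/4$. Lemma \ref{move}(3) then shows that the new width can be taken to be $w^{1/2}$.

Repeat this $\lceil2(4M+6D)/\alpha\rceil$ times. Choose $M_1$ so large that $w\le d$ throughout. At the end, $w,d\le\nu^{-(4M+6D)Q}$.

Finally, restrict the boxes to $|t|\le1/4$ and shrink by $\nu^{-4MQ}$. Then $\tau=1/5$ and $w,d\le\nu^{-6DQ}$. Suppose that $x$ and $f^ix$ both lie in restricted boxes, with $1\le i\le2MQ$. Then the point of the axis on the vertical of $x$ has its $i$-th iterate in an unrestricted box, contrary to (Ax). So $W\ge2MQ$. The last shrinking also gives \eqref{box} and (S4) for $q+1$. The system is therefore $(q+1)$-thin.

Besides the compression, we made $O(q)$ moves and $O(q)$ fine cuts. With Lemma \ref{move} and the estimates of \S\ref{compress}, this gives parts (1) and (4) of Proposition \ref{thin}. \qed

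\begin{thebibliography}{99}

\bibitem{acw} A. Avila, S. Crovisier and A. Wilkinson, {\em Minimality of strong foliations of Anosov and partially hyperbolic diffeomorphisms}, arXiv:2504.01085.

\bibitem{aglp} B. Awerbuch, A. Goldberg, M. Luby and S. Plotkin, {\em Network decomposition and locality in distributed computation}, Proc. 30th FOCS (1989).

\bibitem{bc} C. Bonatti and S. Crovisier, {\em R\'ecurrence et g\'en\'ericit\'e}, Invent. Math. 158 (2004).

\bibitem{bdu} C. Bonatti, L. D\'iaz and R. Ures, {\em Minimality of strong stable and unstable foliations for partially hyperbolic diffeomorphisms}, J. Inst. Math. Jussieu 1 (2002).

\bibitem{bo} R. Bowen, {\em A horseshoe with positive measure}, Invent. Math. 29 (1975).

\bibitem{cp} S. Crovisier and R. Potrie, {\em Robust transitivity versus trapping regions for partially hyperbolic diffeomorphisms}, arXiv:2607.04496.

\bibitem{gmk} A. Gogolev, I. Maimon and A. N. Kolmogorov, {\em A numerical study of Gibbs $u$-measures for partially hyperbolic diffeomorphisms on $\T^3$}, arXiv:1707.04303.

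\bibitem{gu} Y. Gutman, {\em Mean dimension and Jaworski-type theorems}, arXiv:1208.5248.

\bibitem{ha} S. G. Hancock, {\em Construction of invariant sets for Anosov diffeomorphisms}, J. London Math. Soc. 18 (1978).

\bibitem{hps} M. Hirsch, C. Pugh and M. Shub, {\em Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{rgz} Y. Ren, S. Gan and P. Zhang, {\em Accessibility and homology bounded strong unstable foliation for Anosov diffeomorphisms on 3-torus}, Acta Math. Sin. (Engl. Ser.) 33 (2017).

\bibitem{ru} J. Rodriguez Hertz and R. Ures, {\em On the three-legged accessibility property}, arXiv:1805.03848.

\bibitem{ruy} J. Rodriguez Hertz, R. Ures and J. Yang, {\em Robust minimality of strong foliations for DA diffeomorphisms: $cu$-volume expansion and new examples}, arXiv:1912.05786.

\bibitem{sz} G. Szab\'o, {\em The Rokhlin dimension of topological $\mathbb Z^m$-actions}, arXiv:1308.5418.

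\end{thebibliography}

\end{document}
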